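\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\G{\mathcal{G}}
\def\sym{{\operatorname{sym}}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\ul{{\mathrm{ul}}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{The Exact Law of Super-diffusion in Multi-scale Steady Flows%
\protect\footnotetext{AMS {\it Subject Classification}. Primary 76F25; secondary 35B27, 60J60, 76F30.}%
\protect\footnotetext{{\it Key words and phrases}. Passive transport, super-diffusion, multi-scale homogenization, renormalization core, pair separation, viscosity implosion.}}
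\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study passive tracers in Owhadi's deterministic steady flow, a sum of periodic eddies over infinitely many scales with bounded ratios. Owhadi proved super-diffusion when the renormalization core of the flow is stable, on average over the starting point and with an error in the exponent. We remove this error. At scale $r$, from every starting point, the mean exit time and the mean separation time of two tracers are comparable to $r^2$ divided by the flow rate of the eddies of size $r$. This holds in every dimension for every stable core, unless the eddies approach an explicit family of crossed shear flows, and we give a crossed shear for which the statement fails. In a self-similar flow with stable core, rate ratio $\gamma$ and large scale ratio $\rho$, the exponent is exactly $2-\ln\gamma/\ln\rho$. We also prove that super-diffusion itself does not require stability, and that for an array of vortices the exponent saturates when the core loses its stability.
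\end{abstract}

\section{Introduction}
We consider the transport of a passive scalar in $\R^d$, $d\geq2$, by molecular diffusion and a steady incompressible velocity field. The field is a superposition of periodic eddies of sizes $R_k$ and flow rates $\gamma_k$, both growing geometrically. Owhadi \cite{Ow04} attached to such a flow a sequence of inverse Peclet tensors, the \emph{renormalization core}. His main theorem assumes that the core is stable and that the ratios between scales are large compared with the ratios between rates. It states that the exit time from a ball of radius $r$, averaged over the thermal noise and the starting point, is
\begin{equation}\label{old}
r^{2-\nu(r)},\qquad \nu(r)=\frac{\ln\gamma_{n(r)}}{\ln r}\big(1+\varepsilon(r)\big)+\frac{O(1)}{\ln r},
\end{equation}
where $n(r)$ is the last scale below $r$. Each scale contributes a homogenization error, these errors are multiplied together, and the resulting bound on $\varepsilon(r)$ does not tend to $0$ as $r\to\infty$. Thus \eqref{old} does not identify the exponent, even for a self-similar flow.

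We prove \eqref{old} with $\varepsilon(r)=0$, for each starting point and each pair of tracers (theorem \ref{thexact}). The only stable flows left out are those whose eddies approach a \emph{crossed shear}, and some such exclusion is necessary (theorem \ref{thshear}). We also prove super-diffusion with no stability assumption (theorem \ref{thsuper}), and we find the exponent beyond the loss of stability in an example (theorem \ref{thimpl}).

The model goes back to the shear flows of \cite{BO02}. For random steady flows the exponent predicted in \cite{BG90} has recently been established by Armstrong, Bou-Rabee and Kuusi \cite{ABK26}; see also \cite{KO02} and, for the critical case, \cite{CHT22,ABK24}. In \cite{ABK26} the scales are independent, the law of the flow has the symmetries of the cube, and the Hurst exponent is small. The renormalized conductivity is then a scalar and the local Peclet number is small. Here there is neither randomness nor symmetry, the Peclet number need not be small, and the estimates hold at every point and every scale. Homogenization over infinitely many periodic scales is also carried out in \cite{AV25} for time-dependent flows whose scale ratios tend to infinity, and in \cite{SXZ26} for media with summable amplitudes. In both cases the errors are summable. Ours are not, and the point is to show that they are forgotten.

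An error made at one scale reaches the larger scales weighted by the geometric mean of two energy densities, those of a solution for the flow and of a solution for the reversed flow. We show that these densities become mutually singular at an exponential rate unless the flow approaches a crossed shear. The proof combines Liouville's theorem on conformal maps with the notion of dark subspace from the theory of quantum trajectories \cite{MK06,BFPP19}; related matrix products appear in Kusuoka's work on energy measures \cite{Ku89}.

\section{The Model}
Let $\kappa>0$ and $\T^d=\R^d/\Z^d$. For a skew-symmetric matrix field $E$ we write $(\nabla\cdot E)_j=\sum_i\partial_iE_{ij}$. A tracer is a solution of
\begin{equation}
dy_t=\sqrt{2\kappa}\,d\omega_t+\nabla\cdot\Gamma(y_t)\,dt,\qquad \Gamma(x)=\sum_{k=0}^\infty\gamma_kE^k(x/R_k),
\end{equation}
where $\omega_t$ is a Brownian motion. Its generator is $L=\nabla\cdot(\kappa+\Gamma)\nabla$. The following hypotheses are those of the main theorem of \cite{Ow04}, and are in force throughout.
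\begin{itemize}
\item[\bf I] \underline{The eddies.} Each $E^k$ is skew-symmetric, $\T^d$-periodic and $K_1$-Lipschitz, and $E^k(0)=0$. We write $v^k=\nabla\cdot E^k$.
\item[\bf II] \underline{The scales.} $R_0=1$ and the real numbers $r_k=R_k/R_{k-1}$ lie in $[\rho_{\min},\rho_{\max}]\subset[2,\infty)$.
\item[\bf III] \underline{The flow rates.} $\gamma_0=1$ and $\gamma_{k+1}/\gamma_k\in[\gamma_{\min},\gamma_{\max}]\subset(1,\rho_{\min})$.
\end{itemize}
The drift is then bounded and divergence free. The flow is \emph{self-similar} if $E^k=E$, $R_k=\rho^k$ and $\gamma_k=\gamma^k$. We set
\[
\epsilon=\frac{\gamma_{\max}}{\rho_{\min}},\qquad \Gamma^k=\sum_{j\geq k}\gamma_jE^j(\cdot/R_j),\qquad n(r)=\max\{k:R_k\leq r\},\qquad T(r)=\frac{r^2}{\gamma_{n(r)}},
\]
with $n(r)=0$ for $r<1$.

Let $z_t$ be a second tracer, driven by the same flow and an independent noise. We write $\tau(x,r)$ for the exit time of $y_t$ from the ball $B(x,r)$, and $\tau_2(x,r)$ for the exit time of $y_t-z_t$ from this ball. Thus $\tau_2(0,r)$ is the time the two tracers take to separate to distance $r$. The subscript of $\E$ indicates the starting points, and $m_r$ is the uniform distribution on $B(0,r)$.

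\section{Eddy conductivity and the renormalization core}
We recall some facts from periodic homogenization \cite{BLP78,FP94}. Let $a$ be a positive definite symmetric matrix, $E$ an eddy as in {\bf I}, and $v=\nabla\cdot E$. For $l\in\R^d$ let $F_l=l\cdot x+\chi_l$ solve $\nabla\cdot(a+E)\nabla F_l=0$, with $\chi_l$ periodic of mean zero. Define the matrix $G(x)$ by $G(x)l=\nabla F_l(x)$. A star marks the same objects for the reversed eddy $-E$. Then $\int_{\T^d}G=I_d$, the effective conductivity $\sigma(a,E)=\int_{\T^d}(a+E)G$ satisfies $\sigma(a,-E)={}^t\sigma(a,E)$, and its symmetric part is
\begin{equation}\label{energy}
\sigma_\sym(a,E)=\int_{\T^d}{}^tG\,a\,G=\int_{\T^d}{}^tG^*a\,G^*.
\end{equation}
Since $v$ is bounded, $\chi_l\in W^{2,p}$ for all $p<\infty$. The $C^{1,1/2}$ norm of $\chi_l$ is bounded in terms of $|l|$, $d$, $K_1$ and the ellipticity of $a$. By compactness and uniqueness, $G$ depends continuously on $(a,E)$ in the uniform norms.

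We have $l\cdot(\sigma_\sym-a)l=\int\nabla\chi_l\cdot a\nabla\chi_l$ and $l\cdot v=-\nabla\cdot(a+E)\nabla\chi_l$. Hence, if $\|\cdot\|_{-1}$ is the norm dual to $\|\nabla\cdot\|_{L^2(\T^d)}$,
\begin{equation}\label{gain}
\frac{\lambda_{\min}(a)}{\|a+E\|_\infty^2}\|l\cdot v\|_{-1}^2\leq l\cdot\big(\sigma_\sym(a,E)-a\big)l\leq\frac{\|l\cdot v\|_{-1}^2}{\lambda_{\min}(a)}\leq\frac{dK_1^2|l|^2}{\lambda_{\min}(a)}.
\end{equation}

\begin{Definition}[\cite{Ow04}]
The \emph{renormalization core} is the sequence
\[
A^0=\kappa I_d,\qquad A^{k+1}=\frac{\gamma_k}{\gamma_{k+1}}\sigma_\sym(A^k,E^k).
\]
It is \emph{stable} if $\inf_k\lambda_{\min}(A^k)>0$.
\end{Definition}
The core does not depend on the scales $R_k$. By \eqref{gain} and $\gamma_{\min}>1$, a stable core is bounded.

\section{Main results}
\subsection{Super-diffusion without stability}
\begin{Definition}
The eddies are \emph{spanning} if there are $m\geq1$ and $c_0>0$ such that
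\begin{equation}\label{span}
\sum_{j=k}^{k+m-1}\|l\cdot v^j\|_{-1}^2\geq c_0|l|^2\qquad\text{for all }k\geq0,\ l\in\R^d.
\end{equation}
\end{Definition}
In words, any $m$ consecutive eddies move the fluid in all directions. Stability implies this property. Indeed, if $\Lambda^{-1}\leq A^k\leq\Lambda$ for all $k$, summing \eqref{gain} gives
\[
\Lambda^{-1}|l|^2\leq\Lambda\gamma_{\min}^{-m}|l|^2+\Lambda\sum_{j=k}^{k+m-1}\|l\cdot v^j\|^2_{-1},
\]
and we take $m$ large. The converse is false, as subsection \ref{sslimits} shows.

\begin{Theorem}\label{thsuper}
Assume that the eddies are spanning. There are $Q$ and $q>1$, depending only on $d,K_1,\gamma_{\min},m,c_0$, with the following property. If $\rho_{\min}\geq Q\gamma_{\max}$, there is $C$ such that for all $r\geq1$ and $x,y,z\in\R^d$
\[
\E_y[\tau(x,r)]+\E_{y,z}[\tau_2(x,r)]\leq Cr^2q^{-n(r)}\leq Cq\,r^{2-\nu},\qquad \nu=\frac{\ln q}{\ln\rho_{\max}}>0.
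\]
\end{Theorem}
\begin{Remark}
The constants $Q$ and $q$ do not depend on $\kappa$. It would not be enough to assume that $\rho_{\min}$ is large. Let $d=2$ and $H_{12}=\sin2\pi x_1\sin2\pi x_2$, and take the self-similar flow with $\rho=2\gamma$ an integer and $E=H-\gamma^{-1}H(\rho\,\cdot)$. The constants $K_1$ and $c_0$ are uniform in $\rho$. However the series telescopes to the periodic field $\Gamma=-\gamma^{-1}H(\rho\,\cdot)$, and the transport is diffusive.
\end{Remark}

\subsection{The exact law}
The \emph{frequencies} of a periodic function are the $\xi\in\Z^d$ at which its Fourier coefficient is not zero.
\begin{Definition}\label{defcross}
A sequence of eddies with velocities $\bar v^k$ is a \emph{crossed shear} if there are nonzero subspaces $V_+,V_-$ of $\R^d$, with $V_+\cap V_-=\{0\}$, such that for every $k$, both signs and every $l\in V_\pm$, each frequency $\xi$ of $l\cdot\bar v^k$ satisfies
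\[
\xi\in V_\mp\qquad\text{and}\qquad\xi\cdot\bar v^k\equiv0.
\]
A \emph{limit of the eddies} is a sequence $(\bar E^k)_{k\geq0}$ such that, along some $n_i\to\infty$, $E^{k+n_i}\to\bar E^k$ uniformly for each $k$.
\end{Definition}
In the plane, a crossed shear is a sequence of shear flows, each parallel to one of two fixed lines.

\begin{Theorem}\label{thexact}
Fix $\kappa$, $(E^k)$ and $(\gamma_k)$. Assume that the renormalization core is stable and that no limit of the eddies is a crossed shear. There are $Q$ and $C$, independent of the scales $R_k$, such that if $\rho_{\min}\geq Q\gamma_{\max}$ then for all $r>0$ and $x\in\R^d$
\begin{align}
C^{-1}T(r)\leq\E_y[\tau(x,r)]&\leq CT(r)&&\text{if }|y-x|\leq r/2,\label{ex1}\\
C^{-1}T(r)\leq\E_{y,z}[\tau_2(x,r)]&\leq CT(r)&&\text{if }|y-z-x|\leq r/2.\label{ex2}
\end{align}
The upper bounds hold for all starting points. For every unit vector $l$,
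\begin{equation}\label{ex3}
C^{-1}r^2\leq\Var_x\big(l\cdot y_{T(r)}\big)\leq\E_x\Big[\sup_{t\leq T(r)}|y_t-x|^2\Big]\leq Cr^2.
\end{equation}
Moreover, for each $\theta>0$ there are $J$ and $Q_\theta\geq J^2$, independent of the scales, with the following property. If $\rho_{\min}\geq Q_\theta\gamma_{\max}$, $n\geq1$ and $JR_{n-1}\leq r\leq R_n/J$, then for all $x,y,z$
\begin{equation}\label{ex4}
\Big|\E_y[\tau(x,r)]-\frac{(r^2-|y-x|^2)_+}{2\gamma_n\tr A^n}\Big|+\Big|\E_{y,z}[\tau_2(x,r)]-\frac{(r^2-|y-z-x|^2)_+}{4\gamma_n\tr A^n}\Big|\leq\theta\,\frac{r^2}{\gamma_n}.
\end{equation}
\end{Theorem}
The core is defined by assuming complete separation of scales. Estimate \eqref{ex4} says that it gives the prefactor at finite separation too, with an error that does not grow with the number of scales.

\begin{Corollary}\label{cor}
If the core is stable, the conclusions of theorem \ref{thexact} hold as soon as \eqref{span} holds with $m=1$, and in particular when $E^k$ does not depend on $k$. For every self-similar flow with stable core and $\rho\geq Q\gamma$, uniformly in $x\in\R^d$ and $r,t\geq1$,
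\[
\E_x[\tau(x,r)]\asymp\E_{x,x}[\tau_2(0,r)]\asymp r^{2-\nu},\qquad\E_x|y_t-x|^2\asymp t^{\frac2{2-\nu}},\qquad\nu=\frac{\ln\gamma}{\ln\rho}.
\]
\end{Corollary}
\begin{proof}
Each eddy of a crossed shear satisfies $l\cdot\bar v^k\equiv0$ for some $l\neq0$. This is excluded by \eqref{span} with $m=1$, which passes to limits. If $E^k=E$, stability gives \eqref{span} for some $m$, hence for $m=1$. Finally $T$ maps $(0,\infty)$ onto itself, since its jumps are downward.
\end{proof}
The corollary applies for every $\gamma>1$ to the superposition of planar cellular flows, whose core is stable \cite{Ow04}.

\subsection{Where the exact law fails}\label{sslimits}
Neither hypothesis of theorem \ref{thexact} can be dropped.

\paragraph{Crossed shears.}
\begin{Theorem}\label{thshear}
Let $d=2$, $\kappa=1$ and $\gamma_k=2^k$. There is a $4$-periodic sequence of smooth shear eddies with stable core and the following property. For all $Q$ and $C$ there are scales satisfying {\bf II} and $\rho_{\min}\geq Q\gamma_{\max}$, and a radius $r>R_1$, such that $\E_{m_r}[\tau(0,r)]<T(r)/C$.
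\end{Theorem}
In \cite{Ow04} the term $O(1)$ of \eqref{old} is bounded independently of the scales. So that statement, in its full generality, becomes false if one sets $\varepsilon(r)=0$. We do not know whether \eqref{ex1} holds for crossed shears with a constant allowed to depend on $\rho_{\max}$.

\paragraph{Viscosity implosion.}
Let $d=2$ and consider the self-similar flow with $E_{12}(x)=h(|x-(\frac12,\frac12)|)$ on $[0,1]^2$, where $E$ is smooth, $h'\neq0$ on $(0,\frac14)$ and $h=0$ on $[\frac14,\infty)$. By symmetry $\sigma_\sym(\zeta I_2,E)=\zeta V(\zeta)I_2$ for a function $V>1$, which is nonincreasing \cite{Ow04}. Its limit $\gamma_c$ at $0$ is finite (see subsection \ref{ssimpl}). The core follows the recursion $\zeta\mapsto\zeta V(\zeta)/\gamma$. It is therefore stable for $\gamma<\gamma_c$, where corollary \ref{cor} gives $\nu=\ln\gamma/\ln\rho$, and it tends to $0$ for $\gamma>\gamma_c$. This bifurcation is called viscosity implosion in \cite{Ow04}.
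\begin{Theorem}\label{thimpl}
Let $1<q_-<\gamma_c<q_+$. There is $Q$ such that for all $\gamma\geq\gamma_c$ and $\rho\geq Q\gamma$ one has, with $C$ independent of $r\geq1$,
\[
C^{-1}r^{2-\ln q_+/\ln\rho}\leq\E_{m_r}[\tau(0,r)]\leq Cr^{2-\ln q_-/\ln\rho}.
\]
\end{Theorem}
Thus super-diffusion survives the implosion, but to leading order its exponent stops increasing with $\gamma$.

\section{Proofs}
We assume $\epsilon\leq\frac12$. When the units of length and conductivity are $R_k$ and $\gamma_k$, we have $\Gamma^k=E^k+K$, where $K=\Gamma^{k+1}$ is $2K_1\epsilon$-Lipschitz. Adding a constant skew-symmetric matrix to the coefficients does not change an operator. We fix a smooth radial probability density $\phi$ supported in $B(0,1)$, and write $\phi_M=M^{-d}\phi(\cdot/M)$.

\subsection{Averaging with two scales}
In this subsection $\Lambda^{-1}\leq a\leq\Lambda$, $E$ is an eddy, and $K$ is skew-symmetric and $2K_1\epsilon$-Lipschitz. Constants depend only on $d,\Lambda,K_1$. The first lemma follows an error $e$ in the flux through one averaging step. It uses Tartar's oscillating test functions.

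\begin{Lemma}\label{lemstep}
Let $M\geq1$, and let $w\in H^1_{\rm loc}$ and $e,s\in L^2_{\rm loc}$ satisfy $\nabla\cdot((a+E+K)\nabla w+e)=s$ in $\R^d$. Then $W=\phi_M*w$ satisfies
\[
\nabla\cdot\big((\sigma_\sym(a,E)+K)\nabla W+e'\big)=\phi_M*s
\]
for a field $e'$ such that
\[
\big|e'-\phi_M*({}^tG^*e)\big|(x)\leq C\fint_{B(x,M)}\Big((M^{-1}+M\epsilon)|\nabla w|+M^{-1}|e|+|s|\Big).
\]
\end{Lemma}
\begin{proof}
Write $\sigma=\sigma(a,E)$. The equation for $W$ holds with
\[
e'=\phi_M*\big((a+E-\sigma)\nabla w+e\big)+\phi_M*(K\nabla w)-K\nabla W.
\]
Fix $x$ and a unit vector $l$. Put $\varphi=\phi_M(x-\cdot)$, and let $\approx$ mean equality up to the error allowed in the statement. We may assume $K(x)=0$, so that the terms containing $K$ are errors. Testing the equation for $w$ with $\varphi\chi_l^*$ gives $\int\varphi\nabla\chi_l^*\cdot((a+E)\nabla w+e)\approx0$. Therefore
\[
l\cdot e'(x)\approx\int\varphi\,G^*l\cdot e+\int\varphi\,f\cdot\nabla w,\qquad f=(a-E)G^*l-{}^t\sigma l.
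\]
The field $f$ is bounded, periodic, divergence free and of mean zero. Hence $f=\nabla\cdot\Psi$ with the bounded skew-symmetric matrix $\Psi_{ij}=\Delta^{-1}(\partial_if_j-\partial_jf_i)$. The last integral equals $-\int\nabla\varphi\cdot\Psi\nabla w\approx0$.
\end{proof}

For a fixed nonzero $h\in L^2(\R^d)$ and $\lambda>0$ define
\[
\G(\lambda,a,K)=\lambda\big\langle h,(\lambda-\nabla\cdot(a+K)\nabla)^{-1}h\big\rangle/\|h\|_2^2.
\]
This number does not depend on the choice of units.
\begin{Lemma}\label{lemres}
We have
\begin{equation}\label{res1}
\G(\lambda,a,E+K)^{1/2}\leq(1+C\sqrt\epsilon)\,\G(\lambda,\sigma_\sym(a,E),K)^{1/2}+C(\lambda/\epsilon)^{1/2}.
\end{equation}
If $\theta\geq1$ and $\theta^{-1}a'\leq a\leq\theta a'$, then for any Lipschitz skew-symmetric $K$
\begin{equation}\label{res2}
\G(\lambda,a,K)\leq\G(\theta\lambda,a',K)\qquad\text{and}\qquad\G(\lambda,a,K)\leq\G(\lambda,a,0).
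\end{equation}
\end{Lemma}
\begin{proof}
Let $\|h\|_2=1$. Let $w$ and $\bar w$ be the resolvents at $\lambda$, applied to $h$, for the coefficients $a+E+K$ and $\sigma_\sym-K$ respectively. Put $X^2=\langle h,w\rangle$ and $Y^2=\langle h,\bar w\rangle$. Then $\|\nabla w\|_2\leq CX$, $\|\nabla\bar w\|_2\leq CY$ and $\|\lambda w-h\|_2\leq2$. Lemma \ref{lemstep} with $e=0$ and $M=\epsilon^{-1/2}$ gives $\|e'\|_2\leq C(\sqrt\epsilon X+1)$. Testing the equation for $W$ with $\bar w$,
\[
\langle h,\phi_M*w\rangle=\langle h,\phi_M*\bar w\rangle-\langle\nabla\bar w,e'\rangle.
\]
Hence $|X^2-Y^2|\leq C\sqrt\epsilon XY+CM(X+Y)$. Dividing by $X+Y$ we obtain \eqref{res1}.

For \eqref{res2} we use a variational formula of the type found in \cite{FP94,No97}. The operator $S=\lambda-\nabla\cdot a\nabla$ is symmetric and coercive on $H^1$, and $B=-(\nabla\cdot K)\cdot\nabla$ is skew-symmetric. Thus
\[
\langle h,(S+B)^{-1}h\rangle=\inf_{f\in H^1}\big\{\langle f,Sf\rangle+\langle h-Bf,S^{-1}(h-Bf)\rangle\big\};
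\]
indeed, after conjugation by $S^{1/2}$ we may assume $S=1$, and both sides equal $\langle h,(1-B^2)^{-1}h\rangle$. The operator $S'=\theta\lambda-\nabla\cdot a'\nabla$ satisfies $\theta^{-1}S'\leq S\leq\theta S'$, which gives the first inequality. The choice $f=0$ gives the second.
\end{proof}

\subsection{Super-diffusion without stability: proof of theorem \ref{thsuper}}
Inequality \eqref{res2} allows us to leave the core, at a known cost, before it degenerates.
\begin{Proposition}\label{propcomp}
Let $B^k$ be symmetric matrices with $\Lambda^{-1}\leq B^k\leq\Lambda$, and let $q_k\in[1,\gamma_{k+1}/\gamma_k]$ satisfy
\begin{equation}\label{comp}
q_kB^{k+1}\leq\sigma_\sym(B^k,E^k)\leq q_k^{-1}(\gamma_{k+1}/\gamma_k)^2B^{k+1}.
\end{equation}
Put $P_n=q_0\cdots q_{n-1}$. From any starting point, the mean exit time of $y_t$ from any slab of width $2r\geq2$ is at most
\[
Cr^2\ln(2r)\,P_{n(r)}^{-1}\,e^{C_1\sqrt\epsilon\,n(r)}.
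\]
Here $C_1$ depends only on $d,\Lambda,K_1$, and $C$ does not depend on the slab or the starting point.
\end{Proposition}
\begin{proof}
Let $r>0$ and $n=n(r)$. Let $h$ be supported in a set which either lies in a slab of width $2r$ or has measure at most $r^d$. Put
\[
\lambda_0=\Lambda\max(\kappa,\kappa^{-1})\lambda,\qquad\lambda_k=\lambda_0\gamma_k/P_k,\qquad g_k=\G(\lambda_k,\gamma_kB^k,\Gamma^k)^{1/2}.
\]
By \eqref{res2}, $\G(\lambda,\kappa I_d,\Gamma)\leq g_0^2$. We apply \eqref{res1} in the units of scale $k$, and then \eqref{res2} with $\theta=\gamma_{k+1}/(\gamma_kq_k)$, as \eqref{comp} permits. This gives
\[
g_k\leq(1+C\sqrt\epsilon)g_{k+1}+C\Big(\frac{\lambda_0R_k^2}{\epsilon P_k}\Big)^{1/2}.
\]
Let $\mu=\lambda_0r^2/P_n$. Since $R_k^2/P_k$ is multiplied by at least $2/\epsilon$ at each step, the last terms add up over $k<n$ to at most $C\mu^{1/2}$. A Gaussian vector with covariance $2t\gamma_nB^n$ falls in the support of $h$ with probability at most $Cr(\gamma_nt)^{-1/2}$. So Schur's test gives $g_n^2\leq\G(\lambda_n,\gamma_nB^n,0)\leq C\mu^{1/2}$. For $\mu\leq1$ we get $g_0\leq C(1+C\sqrt\epsilon)^n\mu^{1/4}$. With suitable $C_0$ and $C_1$ it follows that
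\begin{equation}\label{half}
\G(\lambda,\kappa I_d,\Gamma)\leq\tfrac12\qquad\text{for}\qquad\lambda^{-1}=\Theta(r):=C_0r^2P_{n(r)}^{-1}e^{C_1\sqrt\epsilon\,n(r)}.
\end{equation}
Note that $\Theta(r')\leq\gamma_{\max}(r'/r)\Theta(r)$ for $r'\leq r$.

We pass to a pointwise bound by Stampacchia's truncation. Let $r\geq1$, let $\Omega$ be a bounded open subset of the slab, and let $\psi$ be the mean exit time from $\Omega$, equal to $0$ outside $\Omega$. Fix $t\geq0$ such that $m(t)=|\{\psi>t\}|$ is positive. Put $h=(\psi-t)_+$ and $\lambda^{-1}=\Theta(r')$, where $r'=\min(r,m(t)^{1/d})$. The Markov property gives $h(y)\leq s+\E_y[h(y_s)]$ for all $s$, hence $h\leq\lambda^{-1}+\lambda(\lambda-L)^{-1}h$. Multiplying by $h$ and using \eqref{half}, we get $\int h^2\leq2\lambda^{-1}\int h$. Therefore $\int h\leq2\lambda^{-1}m(t)$, and $m(t+4/\lambda)\leq m(t)/2$. Iterating from $t=0$,
\[
\sup\psi\leq C\Theta(r)\sum_{j\geq0}\min\big(1,(2^{-j}|\Omega|)^{1/d}/r\big)\leq C\Theta(r)\ln(2+|\Omega|).
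\]
There is $b$ such that $\Theta(r)\leq C_0r^b$. Take for $\Omega$ the intersection of the slab with the ball of radius $C_2r^{b+1}$ around the starting point. With probability at least $3/4$ the tracer leaves $\Omega$ before the time $t_*=C\Theta(r)\ln(2C_2r^{b+1})$. If $C_2$ is large, it leaves the ball before $t_*$ with probability at most $1/4$, because the drift is bounded. So from any point it leaves the slab before $t_*$ with probability at least $1/2$, and the mean exit time is at most $2t_*$.
\end{proof}

We now prove theorem \ref{thsuper}. Let $\zeta^2=mdK_1^2/(\gamma_{\min}-1)$. Put $B^k=\zeta I_d$ if $m$ divides $k$, and $B^k=\sigma_\sym(B^{k-1},E^{k-1})$ otherwise. By \eqref{gain} all the matrices $\sigma_\sym(B^k,E^k)$ lie between $\zeta$ and $\gamma_{\min}\zeta$. When $m$ divides $k+1$, \eqref{gain} and \eqref{span} improve the lower bound to $(1+c)\zeta$, with $c=c(d,K_1,\gamma_{\min},m,c_0)>0$. Thus \eqref{comp} holds with $q_k=1+c$ for these $k$ and $q_k=1$ for the others, and $P_n\geq(1+c)^{n/m-1}$. Choose $Q$ so that $e^{C_1\sqrt\epsilon}\leq q:=(1+c)^{1/(3m)}$. Since $\ln(2r)\leq C(n(r)+1)$ and a ball lies in a slab, the bound on $\tau$ follows.

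The pair $(y_t,z_t)$ is a tracer in $\R^{2d}$ for the eddies $E^k(y)\oplus E^k(z)$. The matrices $B^k\oplus B^k$ satisfy \eqref{comp} with the same $q_k$, and the set $\{|y-z-x|<r\}$ lies in a slab of width $2r$. This gives the bound on $\tau_2$. \qed

\subsection{Contraction along the renormalization core}
In this subsection and the next two, the hypotheses of theorem \ref{thexact} hold. Write $a_k=\gamma_kA^k$, and let $\chi^k,G_k,G_k^*$ be the objects attached to $(A^k,E^k)$. We identify symmetric matrices with quadratic forms. For a word $\mathbf x=(x_j,\dots,x_{n-1})\in(\T^d)^{n-j}$, which we say is at level $n$, put
\[
G_{\mathbf x}=G_j(x_j)\cdots G_{n-1}(x_{n-1}),\qquad g_{\mathbf x}(p)=a_j(G_{\mathbf x}p),
\]
and define $G^*_{\mathbf x}$ and $g^*_{\mathbf x}$ in the same way. By \eqref{energy}, integrating $g_{\mathbf x}$ or $g^*_{\mathbf x}$ in $x_j$ erases the first letter of the word. In particular both have integral $a_n$. Let
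\[
\vartheta(j,n)=\max\Big\{\int\sqrt{g_{\mathbf x}(p)\,g^*_{\mathbf x}(p^*)}\,d\mathbf x\ :\ a_n(p)=a_n(p^*)=1\Big\}.
\]
Then $\vartheta\leq1$ by the Cauchy--Schwarz inequality, and $\vartheta(i,n)\leq\vartheta(i,j)\vartheta(j,n)$.

\begin{Proposition}\label{propcontr}
There are $C,c>0$ such that $\vartheta(j,n)\leq Ce^{-c(n-j)}$ for all $j\leq n$.
\end{Proposition}

Let $\mathcal H$ be the set of sequences indexed by $k\in\Z$ which are termwise limits of $(A^{k+n_i},E^{k+n_i},\gamma_{k+n_i}/\gamma_{n_i})$ with $n_i\to\infty$. It is compact, and invariant under shifts up to the normalization of $\gamma_0$. Its elements obey the recursion of the core, and we use the notation above for them too. If $\chi^k_l=0$ then $a_{k+1}(l)=a_k(l)$, whereas $a_k$ is comparable to $\gamma_kI_d$. Hence, for every element of $\mathcal H$,
\begin{equation}\label{nondeg}
\text{if $\chi_l^k=0$ for all $k$ in a half-line of $\Z$, then $l=0$.}
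\end{equation}

\subsubsection{Two classical facts}
\begin{Lemma}\label{lemclass}
\begin{enumerate}
\item Let $j\geq2$ and let $\Psi:\R^j\to\R^j$ be a $C^1$ map whose differential is bounded and is everywhere a multiple, possibly zero, of an orthogonal matrix. Then $\Psi$ is affine.
\item For $l\neq0$ the set $\{\nabla F_l\neq0\}$ is connected and dense in $\R^d$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Let $j=2$. The continuous function $\partial\Psi$ is holomorphic wherever it is not zero, since $\bar\partial\Psi=0$ there. By Rad\'o's theorem it is entire, hence constant. The same argument applies to the conjugate of $\bar\partial\Psi$. For $j\geq3$, a $C^1$ conformal map on a domain is a M\"obius map \cite{Ha58}. This applies to each component of $\{\nabla\Psi\neq0\}$. The differential of a M\"obius map does not tend to $0$ at a finite point, so such a component is all of $\R^j$. A M\"obius map with no pole in $\R^j$ is affine.

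2. Let $\Omega$ be a component of the set. As $\nabla F_l$ is continuous and vanishes on $\partial\Omega$, the field $1_\Omega\nabla F_l$ is in $W^{1,p}_{\rm loc}$ with derivative $1_\Omega\nabla^2F_l$. It is thus the gradient of a solution $f$ of $\tr(a\nabla^2f)+v\cdot\nabla f=0$. For bounded $v$, an $H^2_{\rm loc}$ solution which is constant on an open set is constant \cite[section 17.2]{Ho85}. Applied to $f-F_l$, this shows that $\Omega$ is the only component. Applied to $F_l$, it shows that $\Omega$ is dense.
\end{proof}

\subsubsection{The energy forms become of rank one}
Fix an element of $\mathcal H$. Let $\mathcal C_n$ be the closure of the set of nonnegative multiples of the pairs $(g_{\mathbf x},g^*_{\mathbf x})$, where $\mathbf x$ runs over the words of all lengths at level $n$. By construction
\begin{equation}\label{cone}
(g,g^*)\in\mathcal C_n\quad\Longrightarrow\quad\big(g\circ G_n(x),\,g^*\circ G_n^*(x)\big)\in\mathcal C_{n+1}\quad\text{for all }x.
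\end{equation}
Let $\mathcal C_n^1$ consist of the pairs in $\mathcal C_n$ whose two forms have rank at most one. These sets also satisfy \eqref{cone}.

\begin{Lemma}\label{lempure}
There is a finite measure $\nu_n$ on $\mathcal C_n^1$ with $\int g\,d\nu_n=\int g^*d\nu_n=a_n$.
\end{Lemma}
\begin{proof}
Traces, determinants and eigenvalues at level $n$ are taken with respect to $a_n$. For words of length $m$, consider the image of the measure $\tr(g_{\mathbf x}+g^*_{\mathbf x})\,d\mathbf x$ under the map $\mathbf x\mapsto(g_{\mathbf x},g^*_{\mathbf x})/\tr(g_{\mathbf x}+g^*_{\mathbf x})$. Let $\nu_n$ be a weak limit point as $m\to\infty$. It is carried by $\mathcal C_n$ and has the required integrals. We bound the rank of $g$ on its support; the argument for $g^*$ is the same.

As in \cite{MK06,BFPP19}, call a subspace $D$ \emph{dark} at level $n$ if every $g_{\mathbf x}$ at that level is a multiple of $a_n$ on $D$. Lines are dark. Let $j$ be the largest dimension of a dark subspace, over all elements of $\mathcal H$ and all levels.

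We first show that $g$ has rank at most $j$ on the support of $\nu_n$. We may assume $j<d$. For a subspace $D$ of dimension $j+1$ and words of length $m$, the arithmetic--geometric mean inequality gives
\[
I_m(D):=\int\det(g_{\mathbf x}|_D)^{1/(j+1)}d\mathbf x\leq1.
\]
As $D$ is not dark, the inequality is strict for some $m$. Let $\bar I_m$ be the supremum of $I_m(D)$ over $D$, the levels and $\mathcal H$. Splitting a word in two gives $I_{m+m'}(D)\leq\bar I_{m'}I_m(D)$. By continuity and the compactness of $\mathcal H$ and of the Grassmannian, $\bar I_m<1$ for some $m$. Hence $\bar I_m\to0$. The $(j+1)$-th largest eigenvalue of $g_{\mathbf x}$ is at most the sum of $\det(g_{\mathbf x}|_D)^{1/(j+1)}$ over the coordinate subspaces $D$ of an $a_n$-orthonormal basis. Its integral tends to $0$, so this eigenvalue vanishes on the support of $\nu_n$.

Suppose now that $j\geq2$. Let $D$ be dark of dimension $j$ at level $k+1$ for some element of $\mathcal H$, and let $l_1,\dots,l_j$ be an $a_{k+1}$-orthonormal basis of $D$. For $g$ in the support of $\nu_k$ write $g(p)=|\pi p|^2$ with $\pi:\R^d\to\R^j$. Fix $x$ and consider
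\[
\Psi(t)=\big(F^k_{l_i}(x+{}^t\pi\,t)\big)_{1\leq i\leq j},\qquad t\in\R^j.
\]
The gradients of its components are the vectors $\pi G_kl_i$. By \eqref{cone} and darkness they are orthogonal and of equal length. So $\Psi$ is affine by lemma \ref{lemclass}. Since $\chi^k$ is bounded, this means $g(\nabla\chi^k_{l_i}(x))=0$. Integrating with respect to $\nu_k$ gives $\chi^k_l=0$ for $l\in D$. Then $G_k$ is the identity on $D$, so $D$ is dark at level $k$. Repeating the argument contradicts \eqref{nondeg}. Thus $j=1$.
\end{proof}

\subsubsection{Invariant subspaces}
For a fixed element of $\mathcal H$, call a subspace $V\neq\{0\}$ \emph{invariant} if $G_k(x)V\subset V$ for all $x$ and all large $k$. Call it \emph{minimal} if in addition it contains no smaller invariant subspace. The next lemma holds for $G^*$ as well.

\begin{Lemma}\label{leminv}
Let $Z_k$, $k\geq k_0$, be finite unions of linear subspaces with $G_k(x)Z_{k+1}\subset Z_k$ for all $x$. Then $Z_k$ is constant for large $k$, and it either equals $\{0\}$ or contains a minimal invariant subspace.
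\end{Lemma}
\begin{proof}
At a maximum point $x$ of $\chi_l^k$ we have $G_k(x)l=l$. Hence $Z_{k+1}\subset Z_k$. A decreasing sequence of algebraic sets is eventually constant, say equal to $V_1\cup\dots\cup V_s$ with no inclusion between the subspaces $V_i$. Assume $V_1\neq\{0\}$. It suffices to show that $V_1$ is invariant.

Let $k$ be large, and let $l\in V_1$ belong to no other $V_i$. Take a minimal subfamily of the $V_i$ which covers the range of $\nabla F_l^k$. If $V_i$ is in this subfamily, some value $p=\nabla F^k_l(x)$ belongs to no other member of it. Near any point where $\nabla F^k_l=p$ the gradient stays in $V_i$. There $F^k_l$, and so its gradient, is locally invariant under translations in $V_i^\perp$. By connectedness $\nabla F^k_l=p$ on all of $x+V_i^\perp$, and $F_l^k$ is constant on this affine space. As $\chi_l^k$ is bounded we get $l\in V_i$, that is, $i=1$. Thus $G_k(x)l\in V_1$ for all $x$, and such vectors $l$ are dense in $V_1$.
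\end{proof}

\subsubsection{Proof of proposition \ref{propcontr}}
If $\limsup_k\vartheta(k-m,k+m)<1$ for some $m$, the proposition follows by submultiplicativity. Otherwise a diagonal argument gives an element of $\mathcal H$ with $\vartheta(j,n)=1$ for all $j\leq n$. We show that its eddies form a crossed shear for large $k$, contrary to the hypothesis.

\paragraph{Step 1: pairs with the same energy.} Let
\[
N_k=\{(p,p^*)\in\R^{2d}:g(p)=g^*(p^*)\text{ for all }(g,g^*)\in\mathcal C_k^1\}.
\]
Equality in the Cauchy--Schwarz inequality gives, for each $m$, a normalized pair with $g_{\mathbf x}(p)=g^*_{\mathbf x}(p^*)$ for all words of length $m$ at level $k$, hence for all shorter words. By compactness $N_k\neq\{0\}$. By \eqref{cone}, $(G_k(x),G_k^*(x))$ maps $N_{k+1}$ into $N_k$. By lemma \ref{lempure}, $a_k(p)=a_k(p^*)$ on $N_k$. Finally $N_k$ is defined by finitely many equations of the form $(\alpha\cdot p)^2=(\alpha^*\cdot p^*)^2$, so it is a finite union of linear subspaces.

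From now on $k$ is large. By lemma \ref{leminv}, the first projection of $N_k$ contains a minimal invariant subspace $V$. For the same reason the second projection of $N_k\cap(V\times\R^d)$ contains a subspace $V^*$ which is minimal invariant for $G^*$. Put $N_k'=N_k\cap(V\times V^*)$. Its first projection contains an invariant subspace, so it equals $V$. One of the linear pieces of $N_k'$ therefore projects onto $V$. This piece is the graph of a linear map $O_k:V\to V^*$ which preserves $a_k$.

\paragraph{Step 2: $N_k'$ is the union of the graphs of $O_k$ and $-O_k$.} Let $Z_k$ be the set of $q\in V^*$ for which there is $q'\in V^*\setminus\{0\}$ orthogonal to $q$ for every form $g^*$ appearing in $\mathcal C_k^1$. This is a finite system of conditions $(\alpha^*\cdot q)(\alpha^*\cdot q')=0$. It implies that $q$ and $q'$ are $a_k$-orthogonal. Hence $Z_k$ is a finite union of proper subspaces of $V^*$. By lemma \ref{lemclass}, $G_k^*(x)q'\neq0$ for a dense set of $x$, so \eqref{cone} gives $G_k^*(x)Z_{k+1}\subset Z_k$. Lemma \ref{leminv} and the minimality of $V^*$ force $Z_k=\{0\}$ for large $k$. If $(p,p^*)\in N_k'$, the vectors $p^*-O_kp$ and $p^*+O_kp$ are orthogonal for all these forms. So one of them is zero.

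\paragraph{Step 3: the flow is conjugate to its reverse.} By step 2, for $l\in V$,
\[
G_k^*(x)O_{k+1}l=\pm O_kG_k(x)l.
\]
The sign is locally constant on $\{\nabla F_l^k\neq0\}$, so by lemma \ref{lemclass} it does not depend on $x$. It can be taken independent of $l$, since $V$ is not a union of two proper subspaces. Changing the signs of the $O_k$ one after the other, we may assume that it is $+$. Integration in $x$ then shows that $O_k=O$ does not depend on $k$, and
\[
\nabla\chi^{k,*}_{Ol}=O\nabla\chi^k_l,\qquad l\in V.
\]
Let $V_\pm=\{l\in V:Ol=\pm l\}$. Taking Fourier coefficients, each frequency $\xi$ of $\chi_l^k$ lies in $V$ and is an eigenvector of $O$. As $O$ preserves $a_k$, we have $\xi\in V_\pm$ for one of the signs, and then $\hat\chi^{k,*}_{Ol}(\xi)=\pm\hat\chi^k_l(\xi)$.

\paragraph{Step 4: identification of the eddies.} Let $x_\pm$ be the orthogonal projections of $x$ on $V_\pm$. They are independent variables, because $V_+\cap V_-=\{0\}$. Let $l\in V_+$. By step 3, $\chi^\pm=(\chi^k_l\pm\chi^{k,*}_l)/2$ has its frequencies in $V_\pm$, so it is a function of $x_\pm$. With $\mathcal A=\nabla\cdot A^k\nabla$, the sum and the difference of the two cell equations are
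\[
\mathcal A\chi^++v^k\cdot\nabla\chi^-=0,\qquad\mathcal A\chi^-+v^k\cdot(l+\nabla\chi^+)=0.
\]
The first gives $|\mathcal A\chi^+(x_+)|\leq C|\nabla\chi^-(x_-)|$ almost everywhere. The right side is continuous and vanishes at a maximum of $\chi^-$. Hence $\mathcal A\chi^+=0$ and $\chi^+=0$. It follows that
\[
l\cdot v^k=-\mathcal A\chi^-\qquad\text{and}\qquad v^k\cdot\nabla\chi^-=0.
\]
In particular the frequencies of $l\cdot v^k$ are those of $\chi^-$, and they lie in $V_-$. Replacing $O$ by $-O$ exchanges $V_+$ and $V_-$, so $p\cdot v^k$ is a function of $x_+$ for every $p\in V_-$. The variables in $v^k\cdot\nabla\chi^-=0$ are thus separated. Therefore $v^k$ is orthogonal to the whole range of $\nabla\chi^-$, and so to each frequency of $\chi^-$.

These are the conditions of definition \ref{defcross}. If $V_+$ and $V_-$ were both zero, step 3 would give $\chi^k_l=0$ for $l\in V$. If only one were zero, we would have $l\cdot v^k=0$, hence $\chi_l^k=0$, for $l$ in the other. Both cases contradict \eqref{nondeg}. \qed

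\subsection{Averaging with $n$ scales}
Let $J\geq1$. We say that $r$ is \emph{admissible at level} $n$ if $JR_{n-1}\leq r\leq R_n/J$; for $n=0$ the condition is $0<r\leq1/J$.

\begin{Proposition}\label{proptest}
For each $\theta\in(0,1)$ there are $J$ and $Q\geq J^2$, independent of the scales, such that the following holds when $\rho_{\min}\geq Q\gamma_{\max}$. Let $r$ be admissible at level $n$, and choose units in which $r=\gamma_n=1$. Put $\bar L=\nabla\cdot A^n\nabla$ and $\mathcal J=(1-L)^{-1}(1-\bar L)$. Then for all $\varphi\in C^3_b(\R^d)$
\[
\|\mathcal J\varphi-\varphi\|_\infty=\|L\mathcal J\varphi-\bar L\varphi\|_\infty\leq\theta\|\varphi\|_{C^3}.
\]
\end{Proposition}

The proof uses parameters $N$ (large), $\eta$ (small), $M$ (large) and $\epsilon$ (small), chosen in this order. The constants $C$ depend on none of them, nor on the scales, and $C_N$ may depend on $N$. The letter $\delta$ denotes any quantity, depending only on these parameters, with
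\[
\limsup_{N\to\infty}\ \limsup_{\eta\to0}\ \limsup_{M\to\infty}\ \limsup_{\epsilon\to0}\ \delta=0.
\]
We write $\|f\|_B=(\fint_B|f|^2)^{1/2}$ for a ball $B$. Let $\omega_\ell(x)=c_d\,\ell(\ell+|x|)^{-d-1}$, normalized to have integral one, and let $[f]_\ell=(\omega_\ell*|f|^2)^{1/2}$. For $\ell\leq\ell'$ we have $\omega_\ell*\omega_{\ell'}\leq C\omega_{\ell'}$, hence $[[f]_\ell]_{\ell'}\leq C[f]_{\ell'}$.

\subsubsection{The errors do not accumulate}
Let $u$, $\nabla u$ and $s=Lu$ be bounded, and put $S=\|s\|_\infty$. Start from $(w_0,e_0,s_0)=(u,0,s)$, and apply lemma \ref{lemstep} successively in the units of each scale. We obtain $w_{k+1}=\phi_{MR_k}*w_k$, $s_{k+1}=\phi_{MR_k}*s_k$ and fields $e_k$ such that
\begin{equation}\label{level}
\nabla\cdot\big((\gamma_kA^k+\Gamma^k)\nabla w_k+\gamma_ke_k\big)=s_k.
\end{equation}
With the convention $R_{-1}=1/\rho_{\min}$, define
\[
D_k=[\nabla w_k]_{NMR_{k-1}}+M^2R_{k-1}\frac{S}{\gamma_k},\qquad
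b_k(p,p^*)=\sum_{j=0}^{k-1}\frac{\gamma_j}{\gamma_k}\int_{(\T^d)^{k-j}}|G_{\mathbf x}p|\,|G^*_{\mathbf x}p^*|\,d\mathbf x,
\]
the words being at level $k$. The function $b_k$ is a seminorm in each variable. With $H(p,p^*)=|p||p^*|$ it satisfies
\begin{equation}\label{brec}
b_{k+1}(l,l^*)=\frac{\gamma_k}{\gamma_{k+1}}\int_{\T^d}(b_k+H)(G_kl,G_k^*l^*)\qquad\text{and}\qquad b_k\leq CH.
\end{equation}
The last bound follows from proposition \ref{propcontr}, and is the only place where that proposition is used.

\begin{Lemma}\label{lemind}
If the parameters are chosen as above, then for all $k$ and $p^*$, everywhere in $\R^d$,
\begin{align}
|p^*\cdot e_k|&\leq\eta\big(b_k(\nabla w_k,p^*)+|p^*|D_k\big),\label{ind}\\
[\nabla w_k]_{NMR_k}&\leq CD_{k+1}.\label{absorb}
\end{align}
\end{Lemma}
\begin{proof}
Inequality \eqref{ind} is trivial for $k=0$. Assuming it for $k$, we prove \eqref{absorb} for $k$ and \eqref{ind} for $k+1$. Take $R_k=\gamma_k=1$, drop the index $k$, and write
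\[
a=A^k,\qquad K=\Gamma^{k+1},\qquad W=w_{k+1},\qquad\ell=NMR_{k-1}\leq NM\epsilon,\qquad U=[\nabla w]_{NM}+M^2S.
\]
Then $D\leq[\nabla w]_\ell+\epsilon M^2S$, and \eqref{ind} gives $[e]_{NM}\leq C\eta U$.

\emph{Step 1.} We claim that for every $x$
\begin{equation}\label{twoscale}
\|\nabla w-G\,\nabla W(x)\|_{B(x,2M)}\leq\delta U(x).
\end{equation}
Let $h$ solve $\nabla\cdot(a+E)\nabla h=0$ in $B=B(x,NM)$ with $h=w$ on $\partial B$. Subtracting $K(x)$ from $K$, the energy estimate gives
\[
\|\nabla(w-h)\|_B\leq C\big(\|e\|_B+NM\epsilon\|\nabla w\|_B+NMS\big)\leq C\big(\eta+NM\epsilon+N/M\big)U(x).
\]
We use the large-scale $C^{1,1/2}$ estimate of Avellaneda and Lin \cite{AL87}, in the form \cite[Theorem 1]{GNO20}, which allows non-symmetric coefficients. For a solution $h$ in $B(x,R)$ and $r_*\leq r\leq R$ it states that
\[
\inf_{l\in\R^d}\|\nabla h-Gl\|_{B(x,r)}\leq C(r/R)^{1/2}\|\nabla h\|_{B(x,R)}\qquad\text{and}\qquad\|Gl\|_{B(x,r)}\geq|l|/2\ \text{ for all }l.
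\]
Here $r_*\leq C$, because the corrector and the flux corrector are bounded. With $r=2M$ and $R=NM$ we find $l$ such that $\|\nabla w-Gl\|_{B(x,2M)}\leq\delta U(x)$ and $|l|\leq C_NU(x)$. For any bounded periodic $f$,
\begin{equation}\label{mean}
\Big|\phi_M*f-\int_{\T^d}f\Big|\leq CM^{-1}\|f\|_\infty.
\end{equation}
With $f=Gl$ this gives $|\nabla W(x)-l|\leq\delta U(x)$, and \eqref{twoscale} follows.

\emph{Step 2.} By \eqref{twoscale}, $\|\nabla w\|_{B(x,2M)}\leq C|\nabla W(x)|+\delta U(x)$. Applying $[\cdot]_{NM}$ to both sides, we get $[\nabla w]_{NM}\leq C[\nabla W]_{NM}+\delta U$. Since $U$ is finite, the last term can be absorbed. Thus $U\leq CD_{k+1}$, which contains \eqref{absorb}.

\emph{Step 3.} Fix $x$ and put $l=\nabla W(x)$, so that $|l|\leq C_NU(x)$. The H\"older continuity of $G$ gives
\[
D\leq|Gl|+C\ell^{1/4}|l|+[\nabla w-Gl]_\ell+\epsilon M^2S.
\]
We also have $\phi_M*\omega_\ell\leq CM^{-d}1_{B(0,2M)}+C_N\ell\,\omega_{NM}$. Together with \eqref{twoscale}, this shows that the average of the last three terms against $\phi_M(x-\cdot)$ is at most $\delta U(x)$. Moreover $b(\nabla w,p^*)\leq b(Gl,p^*)+C|\nabla w-Gl||p^*|$. So \eqref{ind} with $p^*=G^*l^*$, followed by \eqref{mean} and \eqref{brec}, gives
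\begin{align*}
\big|\phi_M*(G^*l^*\cdot e)\big|(x)&\leq\eta\,\phi_M*\big((b+H)(Gl,G^*l^*)\big)(x)+\eta\delta|l^*|U(x)\\
&\leq\eta\gamma_{k+1}b_{k+1}(l,l^*)+\eta\delta|l^*|U(x).
\end{align*}
In lemma \ref{lemstep} we have $e'=\gamma_{k+1}e_{k+1}$, and the error is at most $C_N(M^{-1}+M\epsilon)U(x)\leq\eta\delta U(x)$. Hence
\[
|l^*\cdot e_{k+1}(x)|\leq\eta\big(b_{k+1}(l,l^*)+\delta|l^*|D_{k+1}(x)\big).
\]
It remains to choose the parameters so that $\delta\leq1$. The choice does not depend on $k$, and $\eta$ may be as small as we please.
\end{proof}

\subsubsection{Proof of proposition \ref{proptest}}
Let $\|f\|_\ul=\sup_x\|f\|_{L^{2d}(B(x,1))}$. By Jensen's inequality, for $\ell\leq1$,
\begin{equation}\label{jensen}
\|[f]_\ell\|_\ul\leq\|f\|_\ul\qquad\text{and}\qquad\sup[f]_\ell\leq C\ell^{-1/2}\|f\|_\ul.
\end{equation}
Take $\gamma_k=1$ and any unit of length in $[M^2R_{k-1},R_k]$. On $B(x,2)$, after subtraction of $\Gamma^k(x)$, the coefficients of \eqref{level} are uniformly elliptic and uniformly Lipschitz. By \eqref{ind} and \eqref{jensen},
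\begin{equation}\label{eul}
\|e_k\|_\ul\leq C\eta\big(\|\nabla w_k\|_\ul+S\big).
\end{equation}
We apply the interior $W^{1,2d}$ estimate to \eqref{level} and absorb the contribution of $e_k$, which is possible for small $\eta$ since $\nabla w_k$ is bounded. The result is
\begin{equation}\label{w1p}
\|\nabla w_k\|_\ul\leq C\Big(\sup_x\inf_{c\in\R}\|w_k-c\|_{B(x,2)}+S\Big).
\end{equation}

Put $d_k=R_{k-1}\sup D_k$, and let $C'$ denote constants which may depend on $N$ and $M$. With the unit of length $R_k$, \eqref{w1p}, Poincar\'e's inequality and \eqref{absorb} give $\|\nabla w_k\|_\ul+S\leq C'd_{k+1}$. By Morrey's inequality and \eqref{jensen},
\[
\|w_k-w_{k+1}\|_\infty\leq C'd_{k+1}\qquad\text{and}\qquad d_k\leq C'\epsilon^{1/2}d_{k+1}\leq\tfrac12d_{k+1}.
\]
These inequalities do not depend on the units. Summing them,
\begin{equation}\label{sup}
\|u-w_n\|_\infty\leq C'd_n.
\end{equation}

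Now let $r=\gamma_n=1$, $\|\varphi\|_{C^3}\leq1$, $h=(1-\bar L)\varphi$ and $u=\mathcal J\varphi$. Then $Lu-\bar L\varphi=u-\varphi$, which is the equality in the proposition. The drift $\nabla\cdot\Gamma^n$ is at most $C/J$. For $n=0$ this already gives $\|u-\varphi\|_\infty\leq\|(L-\bar L)\varphi\|_\infty\leq C/J$.

Let $n\geq1$ and $J\geq M^2$. By the maximum principle $\|u\|_\infty+S\leq C$, and $\nabla u$ is bounded because the drift of $L$ is. So \eqref{w1p}, \eqref{eul} and \eqref{jensen} give
\[
\|\nabla w_n\|_\ul\leq C,\qquad\|e_n\|_\ul\leq C\eta,\qquad d_n\leq CJ^{-1/2}.
\]
We have $s_n=w_n-h_n$, where $h_n$ is obtained from $h$ by the same convolutions, so that $|h_n-h|\leq CM/J$. Equation \eqref{level} becomes
\[
(1-\bar L)(w_n-\varphi)=h_n-h+\nabla\cdot e_n+(\nabla\cdot\Gamma^n)\cdot\nabla w_n.
\]
The kernel of $(1-\bar L)^{-1}$ and its gradient decay exponentially and belong to $L^{2d/(2d-1)}$. Hence $\|w_n-\varphi\|_\infty\leq C(\eta+M/J)$. With \eqref{sup} we obtain $\|u-\varphi\|_\infty\leq C\eta+C'J^{-1/2}$. We choose $\eta$ small in terms of $\theta$, then $M$, then $J$ and $\epsilon$. \qed

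\subsection{The exact law: proof of theorem \ref{thexact}}
We use $\mathcal J\varphi$ as a perturbed test function, in the manner of \cite{Kz75}. Let $r$ be admissible at level $n$, and take $r=\gamma_n=1$. Let $\varphi\in C_c^\infty$ be the product of $(1-|y-x|^2)/(2\tr A^n)$ and a fixed cut-off function centered at $x$ and equal to $1$ on $B(x,1)$. Then $\bar L\varphi=-1$ in this ball. For $y\in B(x,1)$ and $\tau=\tau(x,1)$, Dynkin's formula for $\mathcal J\varphi$ gives
\[
\big(1+O(\theta)\big)\E_y[\tau\wedge t]=\varphi(y)-\E_y[\varphi(y_{\tau\wedge t})]+O(\theta).
\]
For small $\theta$ we let $t\to\infty$ and obtain $\E_y[\tau]=\varphi(y)+O(\theta)$.

For two tracers, write $\varphi(y)=\int\hat\varphi(\xi)e^{i\xi\cdot y}d\xi$. Put $u_\xi=\mathcal Je^{i\xi\cdot}$ and
\[
\Phi(y,z)=\operatorname{Re}\int\hat\varphi(\xi)\,u_\xi(y)\,u_{-\xi}(z)\,d\xi.
\]
The errors in proposition \ref{proptest} grow polynomially in $\xi$, while $\hat\varphi$ decays rapidly. Thus $\Phi=\varphi(y-z)+O(\theta)$ and $(L_y+L_z)\Phi=2\bar L\varphi(y-z)+O(\theta)$, uniformly on $\R^{2d}$. The same argument gives $\E_{y,z}[\tau_2(x,1)]=\frac12\varphi(y-z)+O(\theta)$ for $y-z\in B(x,1)$. This proves \eqref{ex4} and its analogue for $n=0$.

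Now fix a small $\theta$ and return to the original units. For every $r>0$, each of the intervals $[r/J^2,r]$ and $[r,J^2r]$ contains an admissible radius. Moreover
\begin{equation}\label{doubling}
(r'/r)^2T(r)\leq T(r')\leq\gamma_{\max}(r'/r)T(r)\qquad\text{for }r'\leq r.
\end{equation}
Since exit times increase with the domain, \eqref{ex1} and \eqref{ex2} follow. For the lower bounds one uses a ball of admissible radius centered at $y$, or at $y-z$.

The Markov property and \eqref{ex1} give $C^{-1}T(r)\leq t+CT(r)\P_x[\tau(x,r)>t]$. With $t=T(r)/(2C)$ we deduce that $\E_x[e^{-\tau(x,r)/T(r)}]\leq1-c$ for all $x$. By the strong Markov property $\P_x[\tau(x,jr)\leq T(r)]\leq e(1-c)^j$ for all integers $j\geq1$. This gives the upper bound in \eqref{ex3}.

For the lower bound take an admissible radius $r'$, with its units, and $\varphi(y)=\cos(l\cdot y-\beta)$. The function $u=\mathcal J\varphi$ satisfies $Lu=-(l\cdot A^nl)u+O(\theta)$. Hence $\E_x[\varphi(y_t)]\leq e^{-ct}+C\theta\leq\frac12$ for all $t\geq C$ and all $\beta$. Taking $\beta=\E_x[l\cdot y_t]$ and using $\cos s\geq1-s^2/2$, we get $\Var_x(l\cdot y_t)\geq1$. In the original units, $\Var_x(l\cdot y_t)\geq r'^2$ whenever $t\geq CT(r')$. By \eqref{doubling} there is an admissible $r'\geq cr$ with $CT(r')\leq T(r)$. \qed

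\subsection{Crossed shears: proof of theorem \ref{thshear}}
If $a=\operatorname{diag}(\alpha_1,\alpha_2)$ and $E_{12}=f(x_1)$, the cell problem is explicit and
\[
\sigma_\sym(a,E)=\operatorname{diag}\big(\alpha_1,\ \alpha_2+\Var(f)/\alpha_1\big).
\]
So a shear changes one diagonal entry and adds its variance to the determinant.

Let $h(t)=\sum_{n\geq1}2^{-n}\sin2\pi nt$, which has variance $1/6$, and let $c^2=45/2$. Put $t_j=x_1$ for even $j$ and $t_j=x_2$ for odd $j$, and define
\[
E^{2j}_{12}=c\sin2\pi t_j,\qquad E^{2j+1}_{12}=(-1)^j\tfrac c2\,h(t_j).
\]
The scales $2j$ and $2j+1$ together add $16^jc^2(\frac12+\frac16)=15\cdot16^j$ to the determinant of $\gamma_kA^k$. They therefore multiply one diagonal entry by $16$, the two entries alternating. Hence $A^{4i}=I_2$ for all $i$, and the core is stable.

Fix an integer $\rho\geq\max(2Q,3)$. Take $r_k=\rho$ for odd $k$ and $r_k=\rho'\geq\rho$ for even $k$. The scales $2j$ and $2j+1$ now form a single shear of period $R_{2j+1}$, in which the $\rho$-th harmonic of $h$ resonates with the sine. Its variance is $16^j(15+(-1)^j\beta)$, where $\beta=c^22^{-\rho}$. Let $\tilde a_j$ be the conductivity obtained from $I_2$ by homogenizing the first $j$ of these shears one after the other. Then
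\[
\det\tilde a_j=16^j+\beta\,\frac{1-(-16)^j}{17}.
\]
Along even $j$ the ratio $\det\tilde a_{j+1}/\det\tilde a_j$ tends to $16(17+\beta)/(17-\beta)>16$. The second diagonal entry is the product of these ratios, so $\tr\tilde a_{2i}/\gamma_{4i}\to\infty$.

Fix $i$, put $r=\sqrt{\rho'}R_{4i-1}$, and let $\rho'\to\infty$. On $B(0,r)$ the field $\Gamma^{4i}$ tends to $0$ uniformly. The periods of the $2i$ remaining shears separate from each other and from $r$. By reiterated homogenization with finitely many scales \cite{BLP78,AB96}, the mean exit time, rescaled to the unit ball, converges in $L^2$ to the solution for the constant matrix $\tilde a_{2i}$. Thus
\[
\frac{\E_{m_r}[\tau(0,r)]}{T(r)}\longrightarrow\frac{\gamma_{4i-1}}{4\tr\tilde a_{2i}}.
\]
It suffices to take $i$ large and then $\rho'$ large. \qed

\subsection{Viscosity implosion: proof of theorem \ref{thimpl}}\label{ssimpl}
Let $F^\zeta$ solve the cell problem for $a=\zeta I_2$. Let $f$ be a smooth function, constant near each of the discs that carry the velocity, with $f-l\cdot x$ periodic. Testing the cell equation with $F^\zeta_l-f$ gives $\int\nabla F_l^\zeta\cdot\nabla(F_l^\zeta-f)=0$. So $V(\zeta)|l|^2=\int_{\T^2}|\nabla F^\zeta_l|^2\leq\int_{\T^2}|\nabla f|^2$, and $\gamma_c<\infty$.

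For the upper bound choose $\zeta$ with $V(\zeta)>q_-$. As $V(\zeta)\leq\gamma$, condition \eqref{comp} holds with $B^k=\zeta I_2$ and $q_k=V(\zeta)$. Proposition \ref{propcomp} gives the claim when $Q$ is large.

For the lower bound we construct a first integral of the whole flow. A weak limit point $F^0$ of $F^\zeta$ as $\zeta\downarrow0$ satisfies $v\cdot\nabla F_l^0=0$ and $\int_{\T^2}|\nabla F^0_l|^2\leq\gamma_c|l|^2$. It is radial in each disc, hence constant on each boundary circle. Replace it by that constant inside the disc, which lowers the energy, and approximate in $H^1$. For any $q\in(\gamma_c,q_+)$ we get a smooth map $\Phi:\R^2\to\R^2$, constant near each disc, with $\Phi(x)-x$ periodic and
\[
\int_{\T^2}|\nabla(l\cdot\Phi)|^2\leq q|l|^2\qquad\text{for all }l.
\]
Let $f\in H^1(\R^2)$ and $g=\phi_M*f$ with $M$ large. On the unit cell centered at $x$, the field $\nabla g\circ\Phi$ differs from the mean of $\nabla g$ over the cell by at most $CM^{-1}\fint_{B(x,2M)}|\nabla f|$. Summing over the cells,
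\begin{equation}\label{first}
\|\nabla(g\circ\Phi)\|_2\leq(\sqrt q+C/M)\|\nabla f\|_2\leq\sqrt{q_+}\,\|\nabla f\|_2.
\end{equation}

Let $n=n(r)$. Let $f_n\geq0$ be smooth, equal to $1$ on $B(0,R_n/20)$ and supported in $B(0,R_n/10)$, with $\|\nabla f_n\|_2\leq C$. For $k=n-1,\dots,0$ define
\[
f_k(x)=(\phi_{MR_k}*f_{k+1})\big(R_k\Phi(x/R_k)\big).
\]
The value $f_k(x)$ is an average of values of $f_{k+1}$ within distance $(M+C)R_k$ of $x$. Also $f_k$ is constant within distance $cR_k$ of each disc of scale $k$. If $\rho$ is large, it follows that $f_0$ equals $1$ on $B(0,R_n/40)$, is supported in $B(0,R_n/5)$, and is constant on every disc of scale $k<n$. The discs of scales $k\geq n$ do not meet $B(0,R_n/5)$. Hence $(\nabla\cdot\Gamma)\cdot\nabla f_0=0$, and $\|\nabla f_0\|_2^2\leq Cq_+^n$ by \eqref{first}.

Let $\psi(y)=\E_y[\tau(0,r)]$. Testing $L\psi=-1$ with $\psi$ and with $f_0$ gives $\int\psi=\kappa\|\nabla\psi\|_2^2$ and $\int f_0=\kappa\int\nabla f_0\cdot\nabla\psi$. Therefore
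\[
\int\psi\geq\frac{(\int f_0)^2}{\kappa\|\nabla f_0\|_2^2}\geq c\,R_n^4\,q_+^{-n}.
\]
Since $r/\rho<R_n\leq r$, this is the lower bound. \qed

\end{document}
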